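\documentclass{amsart}

\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
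\numberwithin{equation}{section}

\title[Linear maps and the standard involution over every field]{A presentation by linear maps and the standard quadratic involution over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the relations of Urech and Zimmermann present the group generated by $\PGL_3(\kk)$ and the standard quadratic involution over every field $\kk$ except $\FF_2$, where exactly one more relation is needed. A relation of length $n$ follows from $O(n^2)$ defining relations, uniformly in the field, and this is optimal. Over $\FF_q$ the group is of type $\mathrm{F}_q$ but not of type $\FP_{q+1}$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
Let $\kk$ be an arbitrary field and let $\Bir(\PP^2)$ be the plane Cremona group over $\kk$. We study its subgroup
\[
G=G(\kk):=\langle\sigma,\PGL_3(\kk)\rangle,\qquad \sigma=[yz:xz:xy].
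\]
It consists of the transformations whose base-points, infinitely near ones included, are all $\kk$-rational. For algebraically closed $\kk$ it is the whole Cremona group, by the Theorem of Noether and Castelnuovo.

Write $D_2$ for the diagonal subgroup of $\PGL_3(\kk)$ and $S_3$ for the group of permutations of the coordinates. The following relations hold in $G$:
\begin{enumerate}
\item[(1)] the relations of the group $\PGL_3(\kk)$,
\item[(2)] $\sigma^2=\id$,
\item[(3)] $\sigma\tau=\tau\sigma$ for $\tau\in S_3$,
\item[(4)] $(\sigma d)^2=\id$ for $d\in D_2$,
\item[(5)] $(\sigma h)^3=\id$, where $h=[z-x:z-y:z]$.
\end{enumerate}
If $\kk=\FF_2$, we also have
\begin{enumerate}
\item[(6)] $(\sigma t)^4=\id$, where $t=[y+z:x:z]$.
\end{enumerate}
Urech and Zimmermann proved that (1)--(5) present $G$ when $\kk$ is algebraically closed \cite{UZ19}. We determine exactly over which fields this is true, and how many times the relations have to be applied.

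A \emph{relation of length $n$} is a word $w=g_0\sigma g_1\cdots\sigma g_n$ with $g_i\in\PGL_3(\kk)$ that equals the identity in $G$. Its \emph{area} is the least $N$ such that, in the free product of $\PGL_3(\kk)$ with the infinite cyclic group on $\sigma$, the word $w$ is a product of $N$ conjugates of the relators (2)--(5) and their inverses. Over $\FF_2$ we allow (6) as well.

\begin{Mthm}
Let $\kk$ be any field.
\begin{enumerate}
\item[(a)] If $\kk\neq\FF_2$, then $G(\kk)\simeq\langle\sigma,\PGL_3(\kk)\mid (1)\text{--}(5)\rangle$.
\item[(b)] We have $G(\FF_2)\simeq\langle\sigma,\PGL_3(\FF_2)\mid (1)\text{--}(6)\rangle$. Without $(6)$ one obtains the amalgamated product $\PGL_3(\FF_2)\ast_{S_4}S_5$, which is not isomorphic to $G(\FF_2)$.
\item[(c)] There is a constant $C$, independent of $\kk$, such that every relation of length $n$ has area at most $Cn^2$, and such that for every $n\geq C$ some relation of length at most $n$ has area at least $n^2/C$.
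\end{enumerate}
\end{Mthm}

Part (c) strengthens the theorem of \cite{UZ19} also over algebraically closed fields. The constant $C$ comes from a compactness argument and is not explicit.

The exception in (b) has a combinatorial reason. Relation (5) corresponds to three non-attacking rooks on the board $\PP^1(\kk)\times\PP^1(\kk)$. The complex of non-attacking positions is simply connected on square boards with at least four rows, but not on the board with three rows. The rest of the proof only needs $\PP^1(\kk)$ to have at least three points.

\subsection{Previous presentations}
Over an algebraically closed field, presentations of $\Bir(\PP^2)$ were found by Gizatullin \cite{G82}, Iskovskikh \cite{I85}, Wright \cite{W92}, Blanc \cite{B12} and Zimmermann \cite{Z16}; see also Lamy's book \cite{La}. The result closest to ours is the following.

\begin{thm}[\cite{UZ19}]
If $\kk$ is algebraically closed, then $\Bir(\PP^2)\simeq\langle\sigma,\PGL_3(\kk)\mid(1)\text{--}(5)\rangle$.
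\end{thm}

Its proof starts from Blanc's presentation and removes infinitely near base-points by means of quadratic maps centred at general points. Such points are not available over a finite field, and the number of relations used is not estimated.

Over other fields the full Cremona group needs many more generators. Its relations are described in terms of Sarkisov links, in \cite{IKT94,LZ20} for perfect fields and in \cite{BFSZ24} in general. The subgroup $G(\kk)$ was identified by Blanc and Hed\'en.

\begin{thm}[\cite{BH15}]
Over any field, $G(\kk)$ consists of the elements of $\Bir(\PP^2)$ that contract only rational curves. It is a proper subgroup unless $\kk$ is algebraically closed.
\end{thm}

Neither theorem is used below, but several ideas come from earlier work. Section~\ref{sec:ab} runs the classical Noether--Fano descent, as in \cite{I85}, on a variant of Wright's complex \cite{W92}. The filtration of a product of trees in Lemma~\ref{lem:pencil} goes back to Stuhler \cite{St80}. The use of three factors in Proposition~\ref{prop:jonq} is modelled on fillings in horospheres and level sets of products \cite{D04,Y14,CF17}. The convex set of Section~\ref{sec:cusps} is essentially the one of Lonjou \cite{Lo19a,Lo19b}, in whose work the two kinds of cusps also appear.

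\subsection{The groups over finite fields}
Over a finite field the Main Theorem gives a finite presentation, and one can ask whether the higher syzygies are finitely generated too. Recall that a group is of type $\mathrm{F}_m$ if it has a classifying space with finite $m$-skeleton. It is of type $\FP_m$ if the trivial module $\Z$ has a projective resolution that is finitely generated up to degree $m$. For finitely presented groups the two conditions agree.

\begin{thm}\label{thm:finite}
For every prime power $q$, the group $G(\FF_q)$ is finitely presented and has quadratic Dehn function. It is of type $\mathrm{F}_q$ but not of type $\FP_{q+1}$.
\end{thm}

In particular, no two of these groups are commensurable. The proof is given in Section~\ref{sec:finite}.

\section{Useful relations}
From now on $\kk$ is arbitrary, and points are $\kk$-rational unless we say otherwise.

\subsection{Preliminaries}
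A birational map of smooth projective surfaces is \emph{split} if it is composed of isomorphisms, blow-ups of points and inverses of such blow-ups. Let $\widehat G\supset G$ be the group of split self-maps of $\PP^2$. We will see in Section~\ref{sec:ab} that $\widehat G=G$.

A \emph{model} is a surface with a split map to $\PP^2$, up to isomorphisms compatible with these maps. Finitely many models always have a common iterated blow-up, and $\Pic(S)=\Pic(S_{\bar\kk})$ for every model $S$. A \emph{class} is an element of the direct limit of the spaces $\Pic(S)\otimes\R$ under pull-back. The intersection form, integrality, nefness over $\bar\kk$ and the linear form
\[
\kappa(L):=-K_S\cdot L\qquad (L\in\Pic(S)\otimes\R)
\]
pass to the limit and are preserved by $\widehat G$.

\begin{defi}
A \emph{plane} is a model isomorphic to $\PP^2$. It is determined by the class $v$ of its lines, which we call a \emph{net}. The net of $\PP^2$ itself is denoted by $\ell$. A \emph{quadric} is a model isomorphic to $\PP^1\times\PP^1$.

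A \emph{ruled model} $\Sigma$ is a model isomorphic to a Hirzebruch surface, together with a ruling. Its fibre class $f$ is called a \emph{pencil}. Its \emph{index} $\iota(\Sigma)\geq0$ is minus the least self-intersection of a section. If $\iota(\Sigma)=1$, let $c(\Sigma)$ be the net obtained by contracting the negative section. If $\iota(\Sigma)=0$, let $c(\Sigma)$ be the pencil of the other ruling. In both cases $f$ and $c(\Sigma)$ determine $\Sigma$.
\end{defi}

The group $\widehat G$ is transitive on nets and on quadrics, and the stabiliser of $\ell$ is $\PGL_3(\kk)$.

For a pencil $f$, let $T_f$ be the graph whose vertices are the ruled models with fibre class $f$ and whose edges are the elementary transformations at points. A $\PP^1$-bundle with given generic fibre amounts to a homothety class of lattices at each closed point of the base, almost all of them standard. The models in $T_f$ are the bundles that agree with a given one at all non-rational closed points. Hence $T_f$ is the restricted Cartesian product of the Bruhat--Tits trees $T_b$, $b\in\PP^1(\kk)$ (see \cite[II.1--2]{Se80}). We fill in its squares and obtain a simply connected square complex.

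Along an edge of $T_f$ the index changes by $\pm1$. If $\iota(\Sigma)\geq1$, it increases exactly when the centre of the elementary transformation lies on the negative section. Adjacent vertices of positive index have the same negative section, viewed as a point of the generic fibre.

Let $L$ be a nef class with $L^2>0$. For nets $v$ and pencils $f$ put
\[
\mu(v):=\tfrac13L\cdot v,\qquad\mu(f):=\tfrac12L\cdot f.
\]
These numbers are positive. Let $S$ be a plane or a ruled model and let $\mu$ be the value at its net or pencil. Then
\begin{equation}\label{eq:L}
L=-\mu K_S+\lambda f-\sum m_ie_i,
\end{equation}
where $\lambda=0$ if $S$ is a plane, and the $e_i$ are the total exceptional classes of finitely many proper or infinitely near points of $S$. The multiplicities $m_i$ are non-negative and do not increase when we pass to an infinitely near point. If $L$ is integral, then $\mu\in\frac16\Z$ and $\lambda\in\frac12\Z$.

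\begin{lem}\label{lem:num}
In this notation,
\begin{equation}\label{eq:NF}
L^2=\mu\,\kappa(L)+2\mu\lambda+\sum m_i(\mu-m_i).
\end{equation}
Moreover, $\lambda$ has the following properties as a function on the vertices of $T_f$.
\begin{enumerate}
\item[(i)] An elementary transformation at a point of multiplicity $m$ adds $\mu-m$ to $\lambda$.
\item[(ii)] We have $\iota(\Sigma)\leq2+\lambda/\mu$. In particular, $\lambda<0$ implies $\iota(\Sigma)\leq1$.
\item[(iii)] We have $\mu(c(\Sigma))=\mu+\lambda/3$ if $\iota(\Sigma)=1$, and $\mu(c(\Sigma))=\mu+\lambda/2$ if $\iota(\Sigma)=0$.
\item[(iv)] Any two vertices with $\lambda<0$ are joined by a path on which $\lambda<0$.
\end{enumerate}
\end{lem}
\begin{proof}
From \eqref{eq:L} we get $L^2=\mu^2K_S^2+4\mu\lambda-\sum m_i^2$ and $\kappa(L)=\mu K_S^2+2\lambda-\sum m_i$, which gives \eqref{eq:NF}. For (i), let $\Sigma'$ be the new model, $e$ the class of the centre and $e'=f-e$. Then $K_\Sigma+e=K_{\Sigma'}+e'$, so
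\[
-\mu K_\Sigma+\lambda f-me=-\mu K_{\Sigma'}+(\lambda+\mu-m)f-(2\mu-m)e'.
\]
Intersecting \eqref{eq:L} with a minimal section gives (ii), and intersecting it with $c(\Sigma)$ gives (iii).

The increment in (i) is not affected by elementary transformations in other fibres. So $\lambda$ is, up to a constant, a sum of functions $\lambda_b$ on the trees $T_b$. Two distinct points of a fibre have multiplicities $m+m'\leq L\cdot f=2\mu$, so each $\lambda_b$ is convex along geodesics. Given two vertices $z,z'$ of $T_f$, choose $z''_b$ on the geodesic $[z_b,z'_b]$ where $\lambda_b$ is least. Then $\lambda$ does not increase along geodesics from $z$ or $z'$ to $z''$. This proves (iv).
\end{proof}

\begin{rmk}\label{rmk:NF}
Suppose that $L$ is a net, so that $L^2=1$ and $\kappa(L)=3$. Then $\mu(L)=\frac13$, while $\mu\geq\frac12$ at all other nets and at all pencils. On a plane other than that of $L$, or on a ruled model with $\lambda\geq0$, equation \eqref{eq:NF} therefore gives a proper point of multiplicity greater than $\mu$. This is the Noether--Fano inequality.
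\end{rmk}

\begin{lem}\label{lem:dist}
Let $\Sigma,\Sigma'\in T_f$ have index $1$ and nets $v,v'$. Their distance in the graph $T_f$ is $2(v\cdot v'-1)$.
\end{lem}
\begin{proof}
Take $L=v'$. On $T_f$ we have $\mu=\frac12$ and all multiplicities are $0$ or $1$, so $\lambda$ changes by $\pm\frac12$ along edges. Also $\lambda(\Sigma)=v\cdot v'-\frac32$ and $\lambda(\Sigma')=-\frac12$. By Remark~\ref{rmk:NF} we can lower $\lambda$ as long as $\lambda\geq0$. By Lemma~\ref{lem:num}(ii) and (iii), the only vertex with $\lambda<0$ is $\Sigma'$.
\end{proof}

\subsection{Relations on a quadric}
Let $Q$ be a quadric with pencils $f,f'$. Each point $p\in Q$ gives a net $v_p=f+f'-e_p$, obtained by blowing up $p$ and contracting the two fibres through it. Call two points of $Q$ \emph{independent} if no fibre of either ruling contains both.

\begin{defi}
The $2$-complex $X_Q$ has the nets $v_p$ as vertices. It has an edge for each pair of independent points and a triangle for each triple of pairwise independent points. If $\kk=\FF_2$, we also fill each cycle of length $4$ with a quadrilateral.

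Let $X$ be the union of all the $X_Q$, where cells with the same boundary are identified. Its vertices are all the nets. For a pencil $f$, let $X_f\subset X$ be the union of the $X_Q$ such that $f$ is a pencil of $Q$.
\end{defi}

\begin{lem}\label{lem:chess}
The complex $X_Q$ is simply connected, and its $1$-skeleton has diameter $2$.
\end{lem}
\begin{proof}
Since $|\PP^1(\kk)|\geq3$, any two points are independent of some third point. This gives the diameter.

By \cite[Theorem~1.1]{BLVZ94}, the simplicial complex of non-attacking rook placements on an $m\times m'$ board is $(\nu-2)$-connected, where $\nu=\min\{m,m',\lfloor(m+m'+1)/3\rfloor\}$. So it is simply connected for $m=m'\geq4$. If $\kk\neq\FF_2$, every closed path of $X_Q$ lies on such a board, and we are done.

Let $\kk=\FF_2$. The six triangles are the graphs of the permutations of $\PP^1(\FF_2)$, and each edge lies in exactly one of them. Two triangles of the same parity are disjoint, and two of opposite parity share exactly one vertex. So the union of the triangles is homotopy equivalent to the complete bipartite graph $K_{3,3}$. The quadrilaterals fill the $4$-cycles of this graph, and these generate its fundamental group.
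\end{proof}

The group $\Aut(Q)$ is transitive on ordered pairs and on ordered triples of pairwise independent points. Over $\FF_2$, a $4$-cycle consists of the four points that share a fibre with a given point $p$ and differ from $p$. The stabiliser of $p$ acts on this cycle as the full dihedral group. Hence $\widehat G$ is transitive on the oriented edges of $X$, on its based oriented triangles, and on its based oriented quadrilaterals.

Let $Q_0$ be the quadric given by the affine coordinates $(x,y)=[x:y:1]$. Then $\ell=v_{(\infty,\infty)}$, and
\[
\sigma=(1/x,1/y),\qquad h=(1-x,1-y),\qquad t=(y+1,x)
\]
are automorphisms of $Q_0$. Note that $(\sigma t)^2=(x/(x+1),y+1)$, which proves (6) over $\FF_2$.

To a word $w=g_0\sigma g_1\cdots\sigma g_n$ we associate the path $\gamma_w$ in $X$ with vertices
\[
v_0=\ell,\qquad v_j=g_0\sigma\cdots g_{j-1}\sigma(\ell)\quad(1\leq j\leq n).
\]
The path of $(\sigma h)^3$ is the triangle $(\infty,\infty),(0,0),(1,1)$ of $X_{Q_0}$. Over $\FF_2$, the path of $(\sigma t)^4$ is the quadrilateral $(\infty,\infty),(0,0),(1,\infty),(0,1)$. The \emph{area} of a closed path in $X$ is the least number of $2$-cells in a van Kampen diagram for it. Both notions of area may a priori be infinite.

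\begin{lem}\label{lem:dict}
Every closed path of length $n$ based at $\ell$ is of the form $\gamma_w$ for a relation $w$ of length $n$. Every relation $w$ of length $n$ satisfies
\[
\area(\gamma_w)\leq\area(w)\leq n+5\area(\gamma_w).
\]
\end{lem}
\begin{proof}
The group $\PGL_3(\kk)$ is transitive on the neighbours of $\ell$, so we can choose $g_0,\dots,g_{n-1}$ one after the other. The map $g_0\sigma\cdots g_{n-1}\sigma$ fixes $\ell$, so it is linear, and we let $g_n$ be its inverse.

Treating $\sigma^{-1}$ like $\sigma$, we attach to each element of the free product a path, well defined up to backtracking. The relators (2)--(4) give backtracks, while (5) and (6) give boundaries of cells. This proves the first inequality.

Let $N=\area(\gamma_w)$ be finite. Collapsing a van Kampen diagram cell by cell, we reduce $\gamma_w$ to the constant path by $N$ insertions of the boundary of a cell and at most $(n+4N)/2$ deletions of a backtrack. By the transitivity above, each insertion is achieved by inserting in the word a linear conjugate of $(\sigma h)^3$ or $(\sigma t)^4$. A backtrack $v_{j-1}=v_{j+1}$ means that $g_j$ fixes $\sigma(\ell)$, hence permutes the three base-points of $\sigma$. Then $g_j=d\tau$ with $d\in D_2$ and $\tau\in S_3$, and one use each of (3) and (4) replaces $\sigma g_j\sigma$ by $d^{-1}\tau$. We end with a relation of length $0$, which is trivial. In total we have used at most $N+(n+4N)$ relators.
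\end{proof}

\subsection{Relations preserving a pencil}
Let $T_f^{\leq m}$ be the full subcomplex of $T_f$ on the vertices of index at most $m$. If $Q\in T_f$ has index $0$ and $\Sigma$ is its elementary transform at $p$, then $c(\Sigma)=v_p$. So the vertices of $X_f$ correspond to the vertices of index $1$ of $T_f$.

\begin{lem}\label{lem:pencil}
The complex $X_f$ is connected and simply connected. The distance between two of its vertices $v,v'$ is bounded in terms of $v\cdot v'$ only.
\end{lem}
\begin{proof}
We first show that $T_f^{\leq1}$ is connected and simply connected. Let $\Sigma$ have index $m\geq2$ and negative section $s$. The edges of $T_f^{\leq m}$ at $\Sigma$ correspond to the points of $\Sigma\setminus s$. Two such points span a square exactly when they lie in different fibres, and the indices on this square are $m,m-1,m-2,m-1$. Hence $T_f^{\leq m}$ is obtained from $T_f^{\leq m-1}$ by attaching, for each such $\Sigma$, the cone over its link.

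This link is a complete multipartite graph with one non-empty part for each point of $\PP^1(\kk)$. There are at least three parts, so the link is connected and becomes simply connected when its triangles are filled. A triangle of the link determines a cube with vertex $\Sigma$, whose opposite vertex has index $|m-3|\leq m-1$. The three faces not containing $\Sigma$ thus lie in $T_f^{\leq m-1}$, and they contract the image of the triangle. By van Kampen's theorem, the inclusion $T_f^{\leq m-1}\subset T_f^{\leq m}$ is bijective on $\pi_0$ and $\pi_1$. As $T_f$ is connected and simply connected, so is $T_f^{\leq1}$.

Send each path $\Sigma,Q,\Sigma'$ with indices $1,0,1$ to a path in $X_Q$ from $c(\Sigma)$ to $c(\Sigma')$. By Lemma~\ref{lem:chess} this is well defined up to homotopy and compatible with backtracking. Every path of $X_f$ is obtained by concatenating such paths. Consider a square $\Sigma,Q,\Sigma',Q'$ of $T_f^{\leq1}$. The two points of $Q$ that define it are independent, since otherwise $Q'$ would have index $2$. So $c(\Sigma)$ and $c(\Sigma')$ are joined by an edge of $X_Q$, and by symmetry this edge also lies in $X_{Q'}$. The boundary of the square is therefore sent to a contractible path. This proves the first claim.

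By Lemma~\ref{lem:dist}, the vertices $v,v'$ correspond to the ends of a path in $T_f$ of length $r=2(v\cdot v'-1)$, on which the index is at most $r+1$. The links above have diameter $2$. So a maximal index $\geq2$ can be lowered by one at the cost of at most doubling the length. We arrive at a path of length at most $2^rr$ in $T_f^{\leq1}$, and hence at one in $X_f$.
\end{proof}

\section{Proof of parts (a) and (b) of the Main Theorem}\label{sec:ab}

\begin{prop}\label{prop:sc}
The complex $X$ is connected and simply connected. The distance between two nets $v,v'$ is bounded in terms of $v\cdot v'$ only.
\end{prop}
\begin{proof}
Let $W$ be the following simplicial complex. Its vertices are the nets and the pencils. A pencil $f$ is joined to $c(\Sigma)$ for each vertex $\Sigma$ of $T_f^{\leq1}$. There is a triangle $\{f,f',v_p\}$ for each quadric with pencils $f,f'$ and each point $p$ on it. The link of a pencil $f$ is then the graph of $T_f^{\leq1}$. The link of a net $v$ is the complete graph on the pencils $v-e_p$, where $p$ runs over the points of the plane.

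{\bf Step 1: $W$ is connected and simply connected.}
Consider the function $\mu$ for $L=\ell$. The \emph{lower link} of a vertex is the full subgraph of its link on the vertices where $\mu$ is strictly smaller.

The lower link of each vertex other than $\ell$ is non-empty and connected. For a net $v$ we have $\mu(v-e_p)=(3\mu(v)-m_p)/2$, so the lower link is the complete graph on the points with $m_p>\mu(v)$. These exist by Remark~\ref{rmk:NF}. For a pencil $f$, Lemma~\ref{lem:num} shows that the lower link is the subgraph $\{\lambda<0\}$ of $T_f$ and that it is connected. It is non-empty because $\lambda\in\frac12\Z$ can be lowered as long as $\lambda\geq0$.

Next, an edge whose ends have the same value $\mu$ lies in a triangle whose third vertex has a smaller value. For an edge $\{v,v-e_p\}$ we have $m_p=\mu$, and we take $v-e_q$ with $m_q>\mu$. For an edge $\{f,f'\}$ we have $\lambda=0$ on the corresponding quadric. So this quadric has a point with $m_p>\mu$, and $\mu(v_p)=(4\mu-m_p)/3<\mu$.

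As $\mu$ takes positive values in $\frac16\Z$, every vertex is joined to $\ell$ by a path on which $\mu$ decreases. Take a closed path at $\ell$ on which the maximum of $\mu$ exceeds $\frac13$. We first push the edges at the maximal level across the triangles just found. We then push each vertex at that level into its lower link. This lowers the maximum, and by induction the path is contractible.

{\bf Step 2: from $W$ to $X$.}
Attach subcomplexes of $X$ to the vertices and edges of $W$ as follows. To a pencil $f$ attach $X_f$. To a net $v$ and to each edge containing it attach $X_v:=\{v\}$. To an edge $\{f,f'\}$ attach the complex $X_Q$ of its quadric. All these are connected and simply connected, and the complex of an edge lies in those of its two ends.

Let $c_0,\dots,c_m$ be a path in $W$ between two nets. Choose a vertex $u_j$ in the complex of the edge $\{c_{j-1},c_j\}$, and join $u_j$ to $u_{j+1}$ inside $X_{c_j}$. We get a path in $X$ from $c_0$ to $c_m$ whose homotopy class does not depend on the choices. This class is unchanged by removing a backtrack. It is also unchanged by pushing across a triangle $\{f,f',v_p\}$, since we may choose $v_p$ for all three of its edges. Every path in $X$ arises in this way, as every edge of $X$ lies in some $X_f$. By Step 1, $X$ is connected and simply connected.

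For the last claim we may assume $v'=\ell$. Put $d=v\cdot\ell$. A path from $v$ to $\ell$ in $W$ on which $\mu$ decreases has length at most $2d$, and the associated nets satisfy $u_j\cdot\ell\leq 4d/3$. So $u_j\cdot u_{j+1}\leq(u_j\cdot\ell)(u_{j+1}\cdot\ell)\leq 2d^2$, and Lemma~\ref{lem:pencil} applies.
\end{proof}

\begin{proof}[Proof of parts {\rm(a)} and {\rm(b)}]
Since $X$ is connected, $G$ is transitive on nets, and thus $G=\widehat G$. Since $X$ is simply connected, every relation has finite area by Lemma~\ref{lem:dict}. This gives both presentations.

Let $\kk=\FF_2$. Then $D_2$ is trivial, and $\langle S_3,h\rangle\simeq S_4$ is the group of linear maps permuting $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$. The map $h$ exchanges the last two points and fixes the others. Together with the relations of $S_4$, relations (2)--(5) amount to the Coxeter presentation of $S_5$. So (1)--(5) define $\PGL_3(\FF_2)\ast_{S_4}S_5$, which is virtually free. But over every field the split maps
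\begin{equation}\label{eq:ab}
a\colon(x,y)\mapsto(x,xy),\qquad b\colon(x,y)\mapsto(x,(x-1)y)
\end{equation}
generate a subgroup $\Z^2$ of $G$. Hence $G(\FF_2)$ is not virtually free.
\end{proof}

\begin{rmk}
If $\kk$ is infinite, no finite set of relations can replace (2)--(5). Indeed, the linear maps occurring in such a set generate a subgroup $H$ of the image of $\GL_3(R)$, for some finitely generated ring $R\subsetneq\kk$. Together with (1), these relations define an amalgam $\PGL_3(\kk)\ast_H\langle H,\sigma\rangle$. If $d=[ux:y:z]$ with $u\in\kk\setminus R$, then $d\notin H$, so $\sigma d$ has infinite order in the amalgam.
\end{rmk}

\section{Proof of part (c) of the Main Theorem}
All constants in this section are independent of $\kk$. We will cut a closed path of length $n$ into pieces of total length $O(n)$. Each piece is short, or lies near a pencil, or lies near an anticanonical class of square zero. We treat these three kinds in turn.

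\subsection{Short relations}
\begin{lem}\label{lem:short}
The area of a closed path in $X$ is bounded in terms of its length only.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{lem:dict} gives fields $\kk_i$ and relations $w_i$ over $\kk_i$, all of the same length $n$, whose areas tend to infinity. There are only finitely many such words over $\FF_2$, so we may assume $\kk_i\neq\FF_2$. Let $\mathbf K\neq\FF_2$ be a non-principal ultraproduct of the $\kk_i$. The $w_i$ define a word $w$ over $\mathbf K$. Being a relation of length $n$ is expressed by finitely many polynomial equations in the matrix entries, so $w$ is a relation. By part (a) it has finite area $N$.

The natural homomorphism from $\PGL_3(\mathbf K)\ast\Z$ to the ultraproduct of the groups $\PGL_3(\kk_i)\ast\Z$ sends relators to sequences of relators. Hence $\area(w_i)\leq N$ for infinitely many $i$, a contradiction.
\end{proof}

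\begin{notation}
Fix a shortest path in $X$ between any two nets. Every closed sequence of nets then defines a closed path, and so has an area. An \emph{$M$-chain} is a sequence of nets with $v_j\cdot v_{j+1}\leq M$ for all $j$. By Proposition~\ref{prop:sc} and Lemma~\ref{lem:short}, the area of a closed $M$-chain is bounded in terms of $M$ and its length.

Area is subadditive in the following sense. Label the vertices of a finite connected plane graph by nets. Then the area of the sequence around the unbounded face is at most the sum of the areas of the sequences around the bounded faces.
\end{notation}

\subsection{De Jonqui\`eres relations}
\begin{prop}\label{prop:jonq}
A closed $M$-chain of length $m$ with vertices in $X_f$ has area $O_M(m^2)$.
\end{prop}
\begin{proof}
Choose distinct points $b_1,b_2,b_3$ of the base. Write $T_f=T_1\times T_2\times T_3$, where $T_1=T_{b_1}$, $T_2=T_{b_2}$, and $T_3$ is the product of all the other trees. Label each vertex of index $0$ by the net of one of its neighbours. By Lemma~\ref{lem:dist}, a sequence of vertices of index $0$ with bounded steps becomes an $O(1)$-chain. If it is closed and of bounded length, it has bounded area.

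{\bf Step 1: lowering the index.}
For each section $s$, each $i\in\{1,2,3\}$ and each vertex of $T_{b_i}$, choose a point outside $s$ in the corresponding fibre over $b_i$. The elementary transformations at these points define maps $E_{s,i}$ of the vertex set of $T_f$ to itself. The map $E_{s,i}$ involves only the coordinate at $b_i$, and it raises $s^2$ by $1$. For a vertex $z$ with negative section $s$ and for $\alpha\in\Z_{\geq0}^3$ with $\alpha_1+\alpha_2+\alpha_3=\iota(z)$, put
\[
z[\alpha]:=E_{s,1}^{\alpha_1}E_{s,2}^{\alpha_2}E_{s,3}^{\alpha_3}(z).
\]
If $\iota(z)=0$, put $z[0]:=z$. All these vertices have index $0$.

Let $z,z'$ be equal or adjacent. Suppose that, for each $i$, either $\alpha_i=\alpha_i'=0$ or $z,z'$ have the same coordinate at $b_i$. The same section can be used for $z$ and $z'$, so
\begin{equation}\label{eq:lip}
\dist(z[\alpha],z'[\alpha'])\leq\dist(z,z')+\textstyle\sum_i|\alpha_i-\alpha'_i|.
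\end{equation}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\Z^3$ and put $\rho_i(z):=z[\iota(z)\epsilon_i]$. Let $\beta_{ij}(z)$ be the sequence $z[(\iota(z)-r)\epsilon_i+r\epsilon_j]$, $0\leq r\leq\iota(z)$, which leads from $\rho_i(z)$ to $\rho_j(z)$.

{\bf Step 2: three fillings.}
Let $N\geq1$, and consider paths in $T_f$ whose lengths and indices are $O(N)$. Write $\approx$ between two sequences with the same ends if together they enclose area $O(N^2)$.
\begin{enumerate}
\item[(A)] If $\gamma$ is closed and its coordinate at $b_i$ is constant, then $\rho_i(\gamma)$ has area $O(N^2)$.
\item[(B)] We have $\beta_{ij}(z)\beta_{jl}(z)\approx\beta_{il}(z)$.
\item[(C)] If $\gamma$ leads from $z$ to $z'$ and its coordinates at $b_i$ and $b_j$ are constant, then $\rho_i(\gamma)\beta_{ij}(z')\approx\beta_{ij}(z)\rho_j(\gamma)$.
\end{enumerate}
For (A), sort the edges of $\gamma$ according to their trees. This crosses $O(N^2)$ squares, on which the coordinate at $b_i$ is constant, and the sorted path cancels by backtracking. By \eqref{eq:lip}, the image of each square under $\rho_i$ has bounded area. For (B), use the triangular grid formed by all the $z[\alpha]$. For (C), note that by \eqref{eq:lip} the sequences $\beta_{ij}$ of two consecutive vertices of $\gamma$ bound a strip of $O(N)$ triangles of bounded size.

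{\bf Step 3: triangles.}
Call a path $\gamma$ from $z$ to $z'$ \emph{pure} if it moves in only one factor $T_l$. In this case choose $i\neq l$ and put
\[
R(\gamma):=\beta_{1i}(z)\,\rho_i(\gamma)\,\beta_{i1}(z').
\]
By (B) and (C), the choice of $i$ does not matter up to $\approx$. Extend $R$ to concatenations of pure paths. Suppose that a closed path consists of boundedly many pure paths, which together move in at most two factors. Then its image under $R$ has area $O(N^2)$: we use the same $i$ for all the pieces, cancel the inner sequences $\beta$ and apply (A).

For vertices $z,z'$ of index $1$, fix a path $[z,z']$ made of three pure geodesics, moving in $T_1,T_2,T_3$ in this order. If $z,z',z''$ have index $1$ and mutual distances at most $N$, then
\begin{equation}\label{eq:tri}
R[z,z']\,R[z',z'']\approx R[z,z''].
\end{equation}
Indeed, the pieces on the left move in the factors $1,2,3,1,2,3$. Three exchanges of consecutive pieces across rectangles bring them into the order $1,1,2,2,3,3$. We then replace each pair by the corresponding piece of $[z,z'']$. Each of these six moves involves at most two factors.

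{\bf Step 4: subdivision.}
The given chain corresponds to vertices $z_0,\dots,z_m=z_0$ of index $1$ with steps at most $2M$. Repeating a vertex, we may assume $m=2^r$. Its area differs by $O_M(m)$ from that of $R[z_0,z_1]\cdots R[z_{m-1},z_m]$. We merge the factors in pairs by \eqref{eq:tri}, in $r$ rounds, until only the bounded closed sequence $R[z_0,z_0]$ remains. The total area is $\sum_{j=1}^r2^{r-j}O_M(4^j)=O_M(m^2)$.
\end{proof}

\subsection{Cusps}\label{sec:cusps}
Let $\Omega$ be the set of nef classes $x$ with $x^2=1$ and $\kappa(x)>0$, with the metric given by $\cosh\dist(x,y)=x\cdot y$. By the Hodge index theorem, it is a convex subset of a real hyperbolic space. It contains all the nets. For $x,y\in\Omega$ and $u,u'$ in the closed positive cone, the Cauchy--Schwarz inequality on $x^\perp$ gives
\begin{equation}\label{eq:CS}
u\cdot u'\leq2(x\cdot u)(x\cdot u'),\qquad y\cdot u\leq e^{\dist(x,y)}\,x\cdot u.
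\end{equation}

\begin{defi}
A \emph{cusp} is a pencil, or a class $\delta=-K_S$ where $S$ is a model with $K_S^2=0$. For a cusp $c$ put $B_c:=\{x\in\Omega\mid x\cdot c\leq\frac14\}$.
\end{defi}

Cusps are integral isotropic classes. They lie in the closed positive cone, since $\ell\cdot\delta\geq\kappa(\ell)>0$. They are primitive, as one sees by intersecting with a section or a $(-1)$-curve. So distinct cusps satisfy $c\cdot c'\geq1$, and the sets $B_c$ are pairwise disjoint by \eqref{eq:CS}. They contain no net.

\begin{lem}\label{lem:thick}
Let $0<\eps\leq\frac14$, and let $x\in\Omega$ satisfy $x\cdot c\geq\eps$ for all cusps $c$. Then there is a net $v$ with $x\cdot v\leq40/\eps$. If $x\in B_f$ for a pencil $f$, then $v$ can be chosen in $X_f$.
\end{lem}
\begin{proof}
Choose $L\in\Omega$ proportional to an integral class, with $\dist(x,L)\leq\log2$. Then $L\cdot c\geq\eps/2$ for all cusps $c$. The function $\mu$ of $L$ has discrete values. Let $c_0$ be a net or pencil at which it is least, and write $\mu=\mu(c_0)$. Then $\mu\geq\eps/4$, since $\mu\geq\frac13$ at all nets.

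We claim that on some model belonging to $c_0$ we have $\lambda\geq0$ and $m_i\leq\mu$ for all $i$ in \eqref{eq:L}. If $c_0$ is a net, this follows from $\mu(c_0-e_p)\geq\mu$. If $c_0$ is a pencil, then $\lambda\geq0$ on all of $T_{c_0}$ by Lemma~\ref{lem:num}(ii) and (iii). We take a vertex $\Sigma$ where $\lambda$ is least and apply Lemma~\ref{lem:num}(i). On the chosen model, all terms of
\begin{equation}\label{eq:pos}
1=\mu\,\kappa(L)+2\mu\lambda+\sum m_i(\mu-m_i)
\end{equation}
are non-negative.

Let $S$ be the blow-up of the points with $m_i>\mu/2$, and put
\[
A=\sum_{m_i>\mu/2}(\mu-m_i),\qquad B=\sum_{m_i\leq\mu/2}m_i.
\]
By \eqref{eq:pos} we have $\kappa(L)+2\lambda+A+B\leq2/\mu$. Computing $-K_S\cdot L$ in two ways gives
\[
-K_S\cdot L=\kappa(L)+B=\mu K_S^2+2\lambda+A.
\]
Hence $|K_S^2|\leq2/\mu^2$. If $\mu>2$, then $K_S^2=0$, so $-K_S$ is a cusp and $\eps/2\leq-K_S\cdot L\leq2/\mu$. In all cases $\mu\leq4/\eps$.

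If $c_0$ is a net, take $v=c_0$, so that $L\cdot v=3\mu$. Otherwise $\Sigma$ is joined to a vertex of index $1$ by $|\iota(\Sigma)-1|\leq1+\lambda/\mu$ elementary transformations. Each of them raises $\lambda$ by at most $\mu$. The net $v\in X_{c_0}$ of that vertex thus satisfies $L\cdot v\leq4\mu+2\lambda\leq4\mu+1/\mu$. In both cases $L\cdot v\leq20/\eps$, so $x\cdot v\leq40/\eps$.

Finally, suppose $x\in B_f$. Then $L\cdot f\leq\frac12$, so $\mu\leq\frac14$ and $c_0$ is a pencil with $L\cdot c_0\leq\frac12$. By \eqref{eq:CS} we have $c_0\cdot f<1$, so $c_0=f$.
\end{proof}

For a cusp $\delta=-K_S$, let $P_\delta\subset\Omega$ be the set of nef classes $p\in\Pic(S)\otimes\R$ with $p^2=p\cdot\delta=1$.

\begin{prop}\label{prop:halphen}
Let $\delta=-K_S$ be a cusp.
\begin{enumerate}
\item[(i)] For each $x\in B_\delta$ there is $p\in P_\delta$ with $x\cdot p\leq2/(x\cdot\delta)$.
\item[(ii)] Let $v_0,\dots,v_m=v_0$ be an $M$-chain, and suppose that for each $j$ there is $p_j\in P_\delta$ with $v_j\cdot p_j\leq M$. Then its area is $O_M(m^2)$.
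\end{enumerate}
\end{prop}
\begin{proof}
For a nef class $y$ on $S$ with $y\cdot\delta=1$ and $y^2\geq1$, put
\[
\pi(y):=y-\tfrac12(y^2-1)\delta.
\]
We claim that $p=\pi(y)$ lies in $P_\delta$. Clearly $p^2=p\cdot\delta=1$, so $p$ is in the positive cone. Let $E$ be an irreducible curve on $S_{\bar\kk}$. If $E^2\geq0$, then $p\cdot E\geq0$ by the Hodge index theorem. If $\delta\cdot E\leq0$, then $p\cdot E\geq y\cdot E\geq0$. Otherwise $E$ is a $(-1)$-curve by adjunction. Then $p-E$ is orthogonal to $\delta$, so $0\geq(p-E)^2=-2p\cdot E$. This proves the claim.

(i) Write $x=\bar x-\sum m_ie_i$, where $\bar x$ is the push-forward of $x$ to $S$, which is nef. We have $\sum m_i=x\cdot\delta-\kappa(x)<1$, so $x\cdot\bar x=\bar x^2=1+\sum m_i^2$ lies between $1$ and $2$. Take $p=\pi(\bar x/(x\cdot\delta))$.

(ii) The formula $\|u\|^2=-u^2$ defines a seminorm on $\delta^\perp$ that vanishes on $\delta$. For $p,p'\in P_\delta$ we have $p\cdot p'=1+\frac12\|p-p'\|^2$. So $\|p_j-p_{j+1}\|=O_M(1)$ and $\|p_j-p_0\|=O_M(m)$. We may assume $p_m=p_0$. In the grid
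\[
p_{ij}:=\pi\big((1-\tfrac im)p_0+\tfrac imp_j\big)\in P_\delta,\qquad 0\leq i,j\leq m,
\]
neighbouring points are therefore at distance $O_M(1)$.

By \eqref{eq:CS}, every $p\in P_\delta$ satisfies $p\cdot c\geq\frac12$ for all cusps $c$. So Lemma~\ref{lem:thick} lets us label each interior point of the grid by a net at bounded distance. We label the side $i=m$ by the $v_j$. The three other sides are constant equal to $p_0$, and we label them by $v_0$. Each of the $m^2$ squares now has area $O_M(1)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of part {\rm(c)}]
By Lemma~\ref{lem:dict}, it suffices to prove both bounds for closed paths in $X$.

{\bf Upper bound.} Take a closed path of length $n$, and join its consecutive vertices by geodesics in $\Omega$. These have length $\operatorname{arccosh}2$. The space $\Omega$ is geodesic and Gromov-hyperbolic with an absolute constant, so it satisfies a linear isoperimetric inequality \cite[Proposition~III.H.2.7]{BrH99}. This gives a triangulated disc with $O(n)$ triangles and a map from its vertices to $\Omega$, such that adjacent vertices have images at distance at most an absolute constant $r$, and the boundary follows our loop. After adding a collar of $O(n)$ triangles and enlarging $r$, the boundary vertices are exactly the given nets.

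Put $\eps=e^{-r}/4$. Call a vertex \emph{deep} if its image $x$ satisfies $x\cdot c<\eps$ for some cusp $c$. By \eqref{eq:CS}, this vertex and all its neighbours are then mapped into $B_c$. In particular, adjacent deep vertices have the same cusp. No boundary vertex is deep. Delete the deep vertices and the edges containing them, and let $\Delta$ be the component of the remaining graph that contains the boundary. Label the boundary vertices by the given nets, and the other vertices of $\Delta$ by the nets of Lemma~\ref{lem:thick}. Paths in $\Delta$ then give $M$-chains for an absolute constant $M$.

Let $\Phi$ be a bounded face of $\Delta$ that is not one of the original triangles. Walk around $\Phi$ and list the deleted edges that enter $\Phi$ from its corners. Each of them ends at a deep vertex. There is at least one at every corner, since otherwise the triangle at that corner would have no deep vertex and would equal $\Phi$. Two consecutive edges of the list lie in a common triangle, so their deep ends are equal or adjacent. It follows that all the vertices around $\Phi$ are mapped into a single $B_c$.

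Let $m_\Phi$ be the length of the boundary walk of $\Phi$. If $c$ is a pencil, the labels around $\Phi$ lie in $X_c$, and Proposition~\ref{prop:jonq} shows that they enclose area $O(m_\Phi^2)$. Otherwise Proposition~\ref{prop:halphen} gives the same bound, because the vertices of $\Delta$ are not deep. The original triangles have bounded area. The sum of the $m_\Phi$ is at most twice the number of edges, hence $O(n)$. By subadditivity, the area of the path is $O(n^2)$.

{\bf Lower bound.} Let $a,b$ be as in \eqref{eq:ab}. For $(i,j)\neq(0,0)$, the map $a^ib^j$ is a de Jonqui\`eres map of degree $d\geq\max\{2,|i|,|j|\}$, so it has $2d-1$ base-points. A product of $n$ quadratic maps has at most $3n$ base-points. Hence the distance from $\ell$ to $a^ib^j(\ell)$ in $X$ is at least $\frac13\max\{|i|,|j|\}$. The coordinates $i$ and $j$ are therefore $3$-Lipschitz functions on this orbit of $\ell$. Extend them to $3$-Lipschitz real functions $\xi,\eta$ on all vertices of $X$.

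A closed sequence of nets is sent by $(\xi,\eta)$ to a polygon in $\R^2$. The signed area of this polygon is additive, vanishes on backtracks and is $O(1)$ on the boundary of each cell of $X$. So for a closed path it is at most a constant times the area of the path. The nets $a^ib^j(\ell)$ around the boundary of $[0,m]^2$ form a $2$-chain of length $4m$ whose polygon has signed area $m^2$. Replacing each step by a path of bounded length changes this by $O(m)$. For large $m$ we obtain a closed path of length $O(m)$ whose area is at least a positive constant times $m^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}
We use a theorem of Stuhler \cite{St80}, which is also a special case of the results of \cite{BW07,BKW13}. Let $\mathcal O$ be the ring of elements of a global function field that are regular outside a set of $s\geq1$ places. Then $\PGL_2(\mathcal O)$ is of type $\FP_{s-1}$ but not of type $\FP_s$.

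\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\kk=\FF_q$. The group $G$ acts on the simply connected complex $X$ with finite stabilisers and finitely many orbits of cells. So it is finitely presented, and its Dehn function is that of $X$, which is quadratic.

Consider the open convex subsets $U_v=\{x\mid x\cdot v<161\}$ of $\Omega$ for the nets $v$, and $U_c=\{x\mid x\cdot c<\frac14\}$ for the cusps $c$. Discard the empty ones. No pencil $f$ is discarded, as $U_f$ contains a multiple of $v+Nf$ for $v\in X_f$ and large $N$. By Lemma~\ref{lem:thick} these sets cover $\Omega$. Their non-empty finite intersections are convex, so their nerve $\mathcal N$ is contractible by the nerve theorem \cite[Corollary~4G.3]{Ha02}. A simplex of $\mathcal N$ contains at most one cusp. Thus every simplex other than a single cusp contains a net, and has finite stabiliser.

We claim that $\ell$ has finitely many neighbours $c$ in $\mathcal N$. By \eqref{eq:CS}, the number $\ell\cdot c$ is bounded. If $c$ is a net or a pencil, its multiplicities over $\PP^2$ add up to $3\,\ell\cdot c-\kappa(c)$. If $c=-K_S$, the multiplicities of $\ell$ over $S$ add up to $\ell\cdot c-3$, so $S$ and $\PP^2$ have a common blow-up of bounded Picard number. In both cases $c$ is an integral class on a blow-up of $\PP^2$ in a bounded number of points. There are finitely many such blow-ups. Each carries finitely many integral classes with $c^2\geq0$ and bounded $|\ell\cdot c|$, which proves the claim. As $\mathcal N$ is connected, each of its cusps is adjacent to a net. So $G$ has finitely many orbits of simplices.

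The modules $C_i$, $i\geq1$, of oriented chains of $\mathcal N$ are thus finite sums of modules induced from rank one modules over finite subgroups, and they vanish for large $i$. Hence they are of type $\FP_\infty$ over $\Z G$, and by exactness so is the kernel of $C_0\to\Z$. It follows that $G$ is of type $\FP_m$ if and only if $C_0$ is. This holds if and only if the stabiliser of each cusp of $\mathcal N$ is of type $\FP_m$.

A cusp $\delta=-K_S$ determines $S$. Indeed, on a blow-up $S'$ of $S$ the class $K_{S'}+\delta$ has a unique effective representative, whose support is the exceptional locus. So the stabiliser of $\delta$ is $\Aut(S)$. The kernel of its action on $\Pic(S)$ fixes a very ample class, so it is finite, since $\kk$ is finite. The image fixes an isotropic vector in a lattice of signature $(1,9)$, so it is virtually free abelian of finite rank. Hence $\Aut(S)$ is of type $\FP_\infty$.

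All pencils are equivalent under $G$ to the first ruling of $Q_0$. An element of $\PGL_2(\kk(x))$ is split exactly when it fixes the standard lattice class at all non-rational places. So the stabiliser of this pencil is
\[
\PGL_2(\mathcal O)\rtimes\PGL_2(\FF_q),\qquad\mathcal O=\FF_q\big[x,(x^q-x)^{-1}\big].
\]
By Stuhler's theorem with $s=q+1$, this group is of type $\FP_q$ but not of type $\FP_{q+1}$. The same is therefore true of $G$. Being finitely presented, $G$ is of type $\mathrm F_q$.
\end{proof}

\end{document}
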